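\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Domains of attraction of self-similar Markov processes\\ for absorbed Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas and Miermont gave a sufficient condition for a non-increasing Markov chain, together with its absorption time, to have a self-similar scaling limit. We give necessary and sufficient conditions, for chains that need not be monotone and normalizations that need not be regularly varying. The rescaled absorption time has a non-zero limit in distribution if and only if the rescaled chain converges to a process that reaches $0$. The two convergences then hold jointly, the limiting process is self-similar and Markov, and the limiting time is an exponential functional of a L\'evy process. Every such functional occurs.

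We describe each domain of attraction in terms of the transition operator. For non-increasing chains the description reduces to an estimate on the Green function, and all exponential moments of the absorption time converge. As an application, we find the weakest condition that can replace the moment assumption in the theorem of Bertoin and Kortchemski.
\end{abstract}

\noindent\textit{Keywords:} absorption time; domain of attraction; exponential functional; Lamperti transform; self-similar Markov processes.

\section{Introduction and main results}\label{sec:intro}

Let $X_n$ be a Markov chain on $\Z_+=\{0,1,2,\ldots\}$ started from $n$, and let $A_n$ be the time at which it is absorbed. Haas and Miermont \cite{HM} considered non-increasing chains under the hypothesis
\begin{equation}\tag{H}
a_n(1-z)\,\P\bigl(X_n(1)/n\in\dd z\bigr)\longrightarrow\mu(\dd z)\quad\text{weakly on }[0,1],
\end{equation}
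where $(a_n)$ is regularly varying with index $\gamma>0$ and $\mu$ is a non-zero finite measure. They proved that $X_n(\lfloor a_n\,\cdot\rfloor)/n$ converges to a self-similar Markov process. By a further argument, they proved that $A_n/a_n$ converges, with its moments, to the time at which this process reaches $0$.

Bertoin and Kortchemski \cite{BK} extended these theorems to non-monotone chains, under a moment assumption on the upward jumps. Bertoin, Curien and Riera \cite{BCR} gave a further extension in their work on self-similar Markov trees, and Haas and Stephenson \cite{HS} treated chains with finitely many types. These results give sufficient conditions, which prescribe the asymptotic law of one step of the chain.

Our aim is to determine exactly when such limits exist. We show that each of the two conclusions of \cite{HM} implies the other, for any absorbed chain. In one direction, convergence of the paths forces convergence of the absorption times, although the absorption time is not a continuous functional of the path. In the other direction, convergence of the single variable $A_n/a_n$ forces a functional limit theorem. We then obtain a form of (H) that is both necessary and sufficient. To our knowledge, neither of the two implications was known, even for non-increasing chains.

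\medskip
\noindent\textbf{Notation.} The symbol $\Rightarrow$ denotes convergence in distribution. We write $\cD$ for the space of c\`adl\`ag functions from $[0,\infty)$ to $[0,\infty)$, with the Skorokhod $J_1$ topology.

\subsection{Scaling limits and absorption times}

Let $E$ be a countably infinite set, and let $P$ be a Markov transition operator on $E\cup\{\partial\}$. Let $a:E\to(0,\infty)$ be a function, extended by $a(\partial)=0$. Our only standing assumptions are the following:
\begin{itemize}
\item the state $\partial$ is absorbing, and is accessible from every state;
\item the set $\{x:a(x)\le L\}$ is finite for every $L$.
\end{itemize}
We write $x\to\infty$ for $a(x)\to\infty$. Let $X_x$ be the chain started from $x$, and let $A_x$ be its hitting time of $\partial$. For $x\in E$, set
\[
V_x(t)=\frac{a\bigl(X_x(\lfloor a(x)t\rfloor)\bigr)}{a(x)},\qquad
\sigma_x=\frac{A_x}{a(x)},\qquad S_x=\sup_{t\ge0}V_x(t).
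\]

We now describe the limits. Let $\cL$ be the class of L\'evy processes $\xi$ started from $0$ that either drift to $-\infty$ or are killed, that is, sent to $-\infty$ at an independent exponential time. We put $\xi_\infty=-\infty$. For $\xi\in\cL$, let
\begin{equation}\label{eq:lamperti}
\sigma=\int_0^\infty e^{\xi_s}\,\dd s,\qquad
\tau(t)=\inf\Bigl\{u:\int_0^u e^{\xi_s}\,\dd s>t\Bigr\},\qquad V(t)=e^{\xi_{\tau(t)}}.
\end{equation}
Then $0<\sigma<\infty$ a.s.\ (see \cite{BY}), and $\sigma$ is the time at which $V$ is absorbed at $0$.

We use Lamperti's theorem in the following form (\cite{Lamperti}; see also \cite[Theorem 13.1]{Kyp}). The processes $(vV(t/v),t\ge0)$, $v>0$, form a Markov family. Conversely, consider a Feller process on $[0,\infty)$ which is a.s.\ absorbed at $0$ in finite time, and whose law from $v$ is obtained from its law from $1$ by this scaling. Then its law from $1$ is that of $V$ for some $\xi\in\cL$, which is unique in law.

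We say that the chain is \emph{attracted to $\xi$} if
\[
(V_x,\sigma_x)\Rightarrow(V,\sigma)\quad\text{in }\cD\times\R_+\text{ as }x\to\infty.
\]

\begin{theorem}\label{th:main}
The following assertions are equivalent, all limits being taken as $x\to\infty$.
\begin{enumerate}
\item[(i)] $\sigma_x$ converges in distribution to a finite variable that is not a.s.\ zero.
\item[(ii)] For each $t>0$, $V_x(t)$ converges in distribution to a finite variable $W_t$, and the function $t\mapsto\P(W_t=0)$ is neither identically $0$ nor identically $1$.
\item[(iii)] $V_x$ converges in distribution in $\cD$ to a process $W$ with $\P(\inf_{t\le K}W_t=0)>0$ for some $K<\infty$.
\item[(iv)] The chain is attracted to some $\xi\in\cL$.
\end{enumerate}
In that case, the limit law in \textup{(i)} determines the law of $\xi$.
\end{theorem}

If $V_x$ converges in $\cD$ and (iii) fails, then clearly $\sigma_x\to\infty$ in probability. So the absorption times converge in $(0,\infty]$ whenever the paths converge.

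The setting of \cite{HM,BK} is a special case, which we call the \emph{integer setting}. The chain lives on $\Z_+$ and is stopped at the time $A_n$ when it enters a finite set $\cA\ni0$ accessible from every state. The sequence $(a_n)$ is positive and regularly varying with index $\gamma>0$. We merge $\cA$ into the single state $\partial$, and put $a(n)=a_n$ for $n\notin\cA$ and
\[
Y_n(t)=X_n(\lfloor a_nt\rfloor)/n .
\]

\begin{corollary}\label{cor:int}
In the integer setting, the following are equivalent:
\begin{enumerate}
\item[(i)] $A_n/a_n$ converges in distribution to a finite variable that is not a.s.\ zero;
\item[(ii)] $Y_n\Rightarrow Y$ in $\cD$, where $\P(\inf_{t\le K}Y(t)=0)>0$ for some $K<\infty$;
\item[(iii)] $(Y_n,A_n/a_n)\Rightarrow(V^{1/\gamma},\sigma)$ for some $\xi\in\cL$.
\end{enumerate}
For a given $\xi$, the convergence in \textup{(iii)} holds if and only if the chain is attracted to $\xi$.
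\end{corollary}

The next result shows that no domain of attraction is empty. Thus the non-zero limit laws of rescaled absorption times are exactly the laws of the exponential functionals in \eqref{eq:lamperti}. The corresponding fact for subordinators is \cite[Proposition 1]{HM}; see \cite{BK} for L\'evy processes with an exponential moment.

\begin{proposition}\label{prop:exist}
For every $\xi\in\cL$ there is a chain on $\Z_+$, with $\cA=\{0\}$ and $a_n=\sqrt n$, that is attracted to $\xi$.
\end{proposition}

Convergence of moments also has an exact criterion. It holds trivially when $S_x$ is bounded, as in \cite{HM}.

\begin{proposition}\label{prop:moments}
Assume that the chain is attracted to $\xi$, and let $p>0$. Then $\E[\sigma_x^p]\to\E[\sigma^p]<\infty$ if and only if
\[
\lim_{\lambda\to\infty}\limsup_{x\to\infty}\E\bigl[(S_x^p-\lambda)_+\bigr]=0 .
\]
\end{proposition}

\subsection{Conditions on the transition probabilities}

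Fix $\xi\in\cL$, with drift $b$, Gaussian coefficient $s^2$, L\'evy measure $\Pi$ and killing rate $\mathtt k$. Its generator is
\begin{align*}
\cG\varphi(y)={}&b\varphi'(y)+\frac{s^2}2\varphi''(y)+\mathtt k\bigl(\varphi(-\infty)-\varphi(y)\bigr)\\
&+\int\bigl(\varphi(y+z)-\varphi(y)-z\varphi'(y)\ind_{\{|z|\le1\}}\bigr)\Pi(\dd z).
\end{align*}
Let $\cC$ be the set of smooth functions on $\R$ whose derivative has compact support. We extend them by continuity to $[-\infty,\infty]$. For $r>0$, put $\ell_r(x)=\log(a(x)/r)$, so that $\ell_r(\partial)=-\infty$.

\medskip
\noindent\textbf{Hypothesis (H$^*$).} For every $\varphi\in\cC$ there are bounded functions $f_r$, $r>0$, on $E\cup\{\partial\}$ such that, for every $R>0$, as $r\to\infty$,
\[
\sup_x\bigl|f_r(x)-\varphi(\ell_r(x))\bigr|\to0,\qquad
\sup_{x:\,|\ell_r(x)|\le R}\bigl|a(x)(Pf_r-f_r)(x)-\cG\varphi(\ell_r(x))\bigr|\to0 .
\]

\noindent\textbf{Hypothesis (U).} For every $t>0$, the family $(V_x(t),x\in E)$ is tight.

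\begin{theorem}\label{th:criterion}
The chain is attracted to $\xi$ if and only if \textup{(H$^*$)} and \textup{(U)} hold.
\end{theorem}

The idea of perturbing the test functions is due to Kurtz \cite{Kurtz}, who used it to characterize convergence of semigroups. Note that the generator is tested only on compact subsets of $(0,\infty)$. The singular boundary point $0$, which is the main obstacle to a generator approach \cite[Section 1]{BK}, is dealt with by (U) alone.

For non-increasing chains the criterion is more concrete. For $k\notin\cA$, let $G(n,k)$ be the expected number of visits of $X_n$ to $k$.

\begin{theorem}\label{th:monotone}
In the integer setting, assume that the chain is non-increasing. For a function $\psi:(0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\psi$ is the Laplace exponent of a possibly killed subordinator $\eta$, and the chain is attracted to $-\gamma\eta$.
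\item[(ii)] For every $\lambda>0$,
\[
\sum_{k\notin\cA}G(n,k)\frac{k^\lambda}{a_k}\sim\frac{n^\lambda}{\psi(\lambda)}\qquad\text{as }n\to\infty.
\]
\item[(iii)] For every $\lambda>0$ there is a sequence $f_\lambda(n)\sim n^\lambda$ such that
\[
a_n\Bigl(1-\frac{Pf_\lambda(n)}{f_\lambda(n)}\Bigr)\to\psi(\lambda).
\]
\end{enumerate}
They hold for some $\psi$ if and only if $Y_n$ converges in distribution in $\cD$ to a process that is not a.s.\ constant. In that case,
\begin{equation}\label{eq:expmom}
\E\bigl[e^{\theta A_n/a_n}\bigr]\to\E\bigl[e^{\theta\sigma}\bigr]\qquad\text{for every }\theta\in\R,
\end{equation}
and the limit is finite if and only if $\theta<\psi(\infty)$.
\end{theorem}

By \cite[Section 3]{HM}, hypothesis (H) is equivalent to (iii) with the particular choice $f_\lambda(n)=n^\lambda$. Theorem~\ref{th:monotone} therefore contains Theorems 1 and 2 of \cite{HM}.

\subsection{Organization of the paper}

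Section~\ref{sec:appl} contains examples and the application to the setting of \cite{BK}. Section~\ref{sec:prelim} provides the two main tools. The first is a cancellation lemma, which recovers the position of the chain from its remaining lifetime. The second is a bound on absorption times, proved by induction on $a(x)$ with no Lyapunov function. Theorem~\ref{th:main}, Corollary~\ref{cor:int} and the two propositions are proved in Section~\ref{sec:main}. Theorem~\ref{th:criterion} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{th:monotone} in Section~\ref{sec:monotone}.

\section{Applications}\label{sec:appl}

\subsection{Chains with irregular jump rates}

The relation between (H) and Theorem~\ref{th:monotone} resembles the relation between the von Mises conditions and regular variation in extreme value theory. Consider the chain that moves from $n\ge2$ to $0$ with probability $q_n<1$ and to $n-1$ otherwise, and that moves from $1$ to $0$. (The case $q_n=1/n$ is discussed in \cite{AM}.) With $\pi_n=\prod_{k=2}^n(1-q_k)$, we have
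\[
\P(A_n>j)=\pi_n/\pi_{n-j},\qquad0\le j<n .
\]
Suppose that $(\pi_n)$ is regularly varying with index $-\beta\le0$. Then $\P(A_n/n>t)\to(1-t)^\beta$ for $0\le t<1$. By Theorem~\ref{th:main}, the assertions of Theorem~\ref{th:monotone} hold with $a_n=n$ and $\psi(\lambda)=\beta+\lambda$.

Hypothesis (H) asks for much more, namely that $nq_n$ converge. For instance, let $\beta>0$, let $q_n=2\beta/\sqrt n$ when $n$ is a large perfect square, and let $q_n=0$ otherwise. Then $(\pi_n)$ is regularly varying with index $-\beta$, while the measures in (H) have unbounded mass. Averaging of a different kind, between finitely many types, appears in the mixing regime of \cite{HS}.

\subsection{Slowly varying time scales}

Let $\cA=\{0,1,2\}$. From $n\ge3$, let the chain jump to $\lfloor\sqrt n\rfloor$ with probability $1/\log n$, and stay at $n$ otherwise. Take $a(n)=\log n$. Then (U) is trivial, and (H$^*$) holds with $f_r=\varphi\circ\ell_r$ and $\cG\varphi(y)=\varphi(y-\log2)-\varphi(y)$. Hence
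\[
A_n/\log n\Rightarrow\sum_{j\ge0}2^{-j}\mathbf e_j,
\]
where the $\mathbf e_j$ are independent standard exponential variables. However, $X_n(\lfloor t\log n\rfloor)/n$ converges to $\ind_{\{t<\mathbf e_0\}}$, which is absorbed earlier. So Corollary~\ref{cor:int} is false for $\gamma=0$. This is why Theorem~\ref{th:main} measures the position of the chain by $a(X)$.

\subsection{Non-monotone chains on the integers}\label{sec:BK}

Consider a chain on $\{1,2,\ldots\}$ in the integer setting, and let $\Pi_n^*$ be the law of $\log(X_n(1)/n)$. Let $\eta$ be an unkilled L\'evy process with characteristics $(b_0,s_0^2,\Pi_0)$, where $\Pi_0(\{-1,1\})=0$. The assumptions of Bertoin and Kortchemski \cite{BK} are:
\begin{enumerate}
\item[(A1)] $a_n\Pi_n^*\to\Pi_0$ vaguely on $[-\infty,\infty]\setminus\{0\}$;
\item[(A2)] $a_n\int_{-1}^1z\,\Pi_n^*(\dd z)\to b_0$ and $a_n\int_{-1}^1z^2\,\Pi^*_n(\dd z)\to s_0^2+\int_{-1}^1z^2\,\Pi_0(\dd z)$;
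\item[(A3)] $\limsup_na_n\int_1^\infty e^{\beta z}\,\Pi_n^*(\dd z)<\infty$ for some $\beta>0$.
\end{enumerate}
Their Theorems 2 and 3(i) state that if these hold and $\eta$ drifts to $-\infty$, then the chain is attracted to $\gamma\eta$. The following result, proved in Section~\ref{sec:proofBK}, gives the exact substitute for (A3).

\begin{corollary}\label{cor:BK}
Assume \textup{(A1)} and \textup{(A2)}, and that $\eta$ drifts to $-\infty$. Then the chain is attracted to $\gamma\eta$ if and only if $(Y_n(t),n\ge1)$ is tight for each $t>0$.
\end{corollary}

One might hope that (A3) could be replaced by the finiteness of $A_n$, or of $\E[A_n]$; compare the open questions in \cite[Section 6]{BK}. This is not so. Let $m_j=2^{4^j}$ for $j\ge1$. From $k\in(m_j,m_j^2]$, let the chain jump to $m_j^3$ with probability $1/(k\log k)$. In all other cases let it move from $k\ge2$ to $k-1$, and let $1$ be absorbing. Then (A1) and (A2) hold with $a_n=n$ and $\eta_t=-t$. Since $m_j^3<m_{j+1}$, each $X_n$ stays in a finite set, so $\E[A_n]<\infty$. But for $n=m_j^2$, the chain jumps to $n^{3/2}$ before time $n$ with probability
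\[
1-\prod_{m_j<k\le m_j^2}\Bigl(1-\frac1{k\log k}\Bigr)\longrightarrow\frac12 .
\]
On this event $Y_n(1)\ge\sqrt n-1$. So $(Y_n(1))$ is not tight.

\section{Preliminaries}\label{sec:prelim}

\subsection{A cancellation lemma}

The Mellin transform of an exponential functional is known explicitly \cite{PS}, and the question whether its law determines the L\'evy process is studied in \cite{BL}. We cannot use these results, since we do not yet know that our limits are exponential functionals. The following lemma takes their place.

\begin{lemma}\label{lem:cancel}
Let $\sigma$ be a random variable in $[0,\infty)$ with $\P(\sigma>0)>0$. Assume that for every $t\ge0$ there is a variable $W_t$ in $[0,\infty)$, independent of $\sigma$, such that
\begin{equation}\label{eq:residual}
W_t\,\sigma\overset{(d)}=(\sigma-t)_+ .
\end{equation}
Then, for every $t$, equation \eqref{eq:residual} determines the law of $W_t$.
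\end{lemma}

\begin{proof}
For $u\in\R$, let $h_u(t)=\E[(\sigma-t)^{iu};\sigma>t]$. By \eqref{eq:residual},
\[
h_u(t)=\E[W_t^{iu};W_t>0]\,h_u(0).
\]
It is enough to show that $h_u(0)\ne0$ for every $u$. Indeed, this determines the Fourier transform of the law of $\log W_t$ on $\{W_t>0\}$, and the remaining mass of $W_t$ is at $0$.

Suppose that $h_u(0)=0$. Then $h_u(t)=0$ for all $t\ge0$. For $y>0$ and an integer $n\ge1$, the substitution $w=t(1+y)/(y(1+t))$ gives
\[
\int_0^y(y-t)^{iu}\,t^{n-1}(1+t)^{-n-1-iu}\,\dd t
=\frac{\Gamma(1+iu)\Gamma(n)}{\Gamma(n+1+iu)}\;y^{iu}\Bigl(\frac y{1+y}\Bigr)^n .
\]
The constant is non-zero, and the integrand has modulus at most $(1+t)^{-2}$. We put $y=\sigma$ and take expectations. By Fubini's theorem,
\[
\E\Bigl[\sigma^{iu}\Bigl(\frac\sigma{1+\sigma}\Bigr)^n;\ \sigma>0\Bigr]=0,\qquad n\ge1.
\]
By Weierstrass' theorem, $\E[\sigma^{iu}g(\sigma);\sigma>0]=0$ for every continuous complex function $g$ with compact support in $(0,\infty)$. Taking $g(y)=y^{-iu}\chi(y)$ with $\chi\ge0$, we get $\sigma=0$ a.s. This is a contradiction.
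\end{proof}

\subsection{A bound on absorption times}

We shall use the following consequence of L\'evy's zero--one law:
\begin{equation}\label{eq:01}
\inf_y\P(A_y<\infty)>0\quad\Longrightarrow\quad A_x<\infty\text{ a.s.\ for every }x.
\end{equation}
Let us introduce one more condition, which says that the chain has a fair chance of falling arbitrarily low in a bounded time.

\medskip
\noindent\textbf{(F)} There are $K,c>0$ such that, for every $\eps>0$, we have $\P(\inf_{t\le K}V_x(t)<\eps)\ge c$ for all but finitely many $x$.

\begin{proposition}\label{prop:tight}
If \textup{(U)} and \textup{(F)} hold, then $(\sigma_x,x\in E)$ is a tight family of finite random variables.
\end{proposition}

The proof uses a lemma on repeated attempts. It is important that the constant in this lemma does not depend on the target set.

\begin{lemma}\label{lem:attempts}
Assume \textup{(U)}. For all $D>0$ and $p,\alpha\in(0,1)$ there is a finite constant $C=C(D,p,\alpha)$ with the following property. Let $B$ be a set of states containing $\partial$, let $T_y$ be the hitting time of $B$ by $X_y$, and let $a(x)\ge1$. If
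\[
\P\bigl(T_y\le Da(y)\bigr)\ge p\qquad\text{whenever }a(y)\le Ca(x),
\]
then $\P(T_x\le Ca(x))\ge1-\alpha$.
\end{lemma}

\begin{proof}
Choose $N$ with $(1-p)^N\le\alpha/2$, and let $t_0=0$. Given $t_i$, use (U) to choose $L_i\ge1$ with
\[
\sup_{x\in E}\P\bigl(V_x(t_i)>L_i\bigr)\le\frac\alpha{2N},
\]
and set $t_{i+1}=t_i+(D+1)L_i$. Let $C=t_N$, so that $L_i\le C$ for $i<N$.

Let $k_i=\lfloor a(x)t_i\rfloor$. Since $a(x)\ge1$, we have $k_{i+1}-k_i\ge DL_ia(x)$. Consider the events
\[
\Omega_i=\{T_x>k_i,\text{ and }V_x(t_j)\le L_j\text{ for all }j<i\}.
\]
The Markov property at time $k_i$ gives $\P(\Omega_{i+1})\le(1-p)\P(\Omega_i)$. Therefore $\P(T_x>k_N)\le(1-p)^N+\alpha/2\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $C=C(K+1,c/2,1/2)$. By (F), there is $m\ge1$ such that
\[
\P\Bigl(\inf_{t\le K}V_y(t)<1/C\Bigr)\ge c\qquad\text{whenever }a(y)>m .
\]
Let $B=\{y:a(y)\le m\}$, and let $T_y$ be its hitting time. We claim that
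\begin{equation}\label{eq:claim}
\P\bigl(T_x\le Ca(x)\bigr)\ge1/2\qquad\text{for every state }x.
\end{equation}
Suppose not. Since the sublevel sets of $a$ are finite, there is a counterexample $x$ with $a(x)$ minimal. Clearly $a(x)>m$.

Let $y$ satisfy $m<a(y)\le Ca(x)$. With probability at least $c$, the chain $X_y$ visits within $Ka(y)$ steps a state $z$ such that
\[
a(z)<a(y)/C\le a(x).
\]
By minimality, \eqref{eq:claim} holds at $z$. So from $z$ the chain reaches $B$ within $Ca(z)\le a(y)$ steps with probability at least $1/2$. By the strong Markov property,
\[
\P\bigl(T_y\le(K+1)a(y)\bigr)\ge c/2 .
\]
This is also trivially true for $y\in B$. Lemma~\ref{lem:attempts} now shows that \eqref{eq:claim} holds at $x$. This contradiction proves the claim.

Since $B$ is finite and $\partial$ is accessible, there are $j$ and $c'>0$ with $\P(A_z\le j)\ge c'$ for all $z\in B$. With $D=C+j/\min_Ea$, we obtain $\P(A_y\le Da(y))\ge c'/2$ for all $y$. By \eqref{eq:01}, every $\sigma_x$ is a.s.\ finite. By Lemma~\ref{lem:attempts} applied to the set $\{\partial\}$,
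\[
\P\bigl(\sigma_x\le C(D,c'/2,\alpha)\bigr)\ge1-\alpha
\]
for every $\alpha\in(0,1)$ and every $x$ outside the finite set $\{a<1\}$.
\end{proof}

\section{Scaling limits of absorbed Markov chains}\label{sec:main}

In Sections~\ref{sec:marg}--\ref{sec:ident} we assume assertion (i) of Theorem~\ref{th:main}, and we prove (ii) and (iv). Until the limit is identified, $\sigma$ denotes the limit in (i).

\subsection{One-dimensional marginals}\label{sec:marg}

By (i), accessibility and \eqref{eq:01}, every $\sigma_x$ is a.s.\ finite. Hence the whole family $(\sigma_x,x\in E)$ is tight. It follows that, if $r_k\to\infty$ and $a(y_k)/r_k\to v\in[0,\infty)$, then
\begin{equation}\label{eq:Aconv}
A_{y_k}/r_k\Rightarrow v\sigma .
\end{equation}
For $v>0$ this is (i), and for $v=0$ it follows from tightness.

Since $\P(\sigma>0)>0$ and each $\sigma_y$ is positive, there are $c_0,\delta_0>0$ with $\P(\sigma_y>\delta_0)\ge c_0$ for all $y\in E$. The strong Markov property, at the first time when $a(X_x)$ exceeds $\lambda a(x)$, gives
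\begin{equation}\label{eq:max}
c_0\,\P(S_x>\lambda)\le\P(\sigma_x>\delta_0\lambda),\qquad x\in E,\ \lambda>0 .
\end{equation}
In particular, $(S_x,x\in E)$ is tight.

\begin{lemma}\label{lem:marg}
For each $t\ge0$, equation \eqref{eq:residual} has a solution $W_t$, unique in law. If $x_k\to\infty$ and $t_k\to t$, then $V_{x_k}(t_k)\Rightarrow W_t$. Moreover $W_0=1$, the law of $W_t$ is weakly continuous in $t$, $\sigma>0$ a.s., and $\P(W_t=0)=\P(\sigma\le t)$.
\end{lemma}

\begin{proof}
The sequence $V_{x_k}(t_k)$ is tight. Let $W$ be a subsequential limit. Put $r_k=a(x_k)$ and $j_k=\lfloor r_kt_k\rfloor$, and let $h$ be bounded and continuous. By the Markov property,
\[
\E\bigl[h\bigl((A_{x_k}-j_k)_+/r_k\bigr)\bigr]=\E\bigl[H_k(X_{x_k}(j_k))\bigr],\qquad\text{where }H_k(y)=\E[h(A_y/r_k)].
\]
Let $H(v)=\E[h(v\sigma)]$. By \eqref{eq:Aconv}, $H_k(y)-H(a(y)/r_k)\to0$ uniformly over $a(y)\le Lr_k$, for every $L$. In the limit we get $\E[h((\sigma-t)_+)]=\E[H(W)]$. So $W$ solves \eqref{eq:residual}. As this applies to every $t\ge0$, Lemma~\ref{lem:cancel} gives uniqueness, and hence convergence.

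Uniqueness also gives $W_0=1$. Continuity in $t$ holds because the convergence is valid along all sequences $t_k\to t$. For $t>0$,
\[
\P(\sigma=0)\le\liminf_{x\to\infty}\P(\sigma_x<t)\le\limsup_{x\to\infty}\P(V_x(t)=0)\le\P(W_t=0).
\]
The right-hand side tends to $0$ as $t\downarrow0$, since $W_t\Rightarrow1$. So $\sigma>0$ a.s., and the last assertion follows from \eqref{eq:residual}.
\end{proof}

This proves that (i) implies (ii). For $v>0$, let $Q_t(v,\cdot)$ be the law of $vW_{t/v}$, and let $Q_t(0,\cdot)$ be the Dirac mass at $0$. The family $(W_t,t\ge0)$ is tight by \eqref{eq:max}. Hence $Q_t(v,\cdot)$ is weakly continuous in $(t,v)\in[0,\infty)^2$. Moreover, if $r_k\to\infty$, $a(y_k)/r_k\to v$ and $j_k/r_k\to t$, with $v$ and $t$ finite, then
\begin{equation}\label{eq:kernel}
a\bigl(X_{y_k}(j_k)\bigr)/r_k\Rightarrow Q_t(v,\cdot).
\end{equation}
For $v>0$ this is Lemma~\ref{lem:marg}. For $v=0$ it follows from the tightness of $(S_y,y\in E)$.

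\subsection{Tightness}

\begin{lemma}\label{lem:aldous}
If $x_k\to\infty$, then $(V_{x_k})$ is tight in $\cD$.
\end{lemma}

\begin{proof}
We use Aldous' criterion \cite[Theorem 16.10]{Bill}. Since $(S_x)$ is tight, it suffices to prove that $V_{x_k}(T_k+\theta_k)-V_{x_k}(T_k)\to0$ in probability, for bounded stopping times $T_k$ and positive numbers $\theta_k\to0$.

Let $r_k=a(x_k)$. Then $\lfloor r_kT_k\rfloor$ is a stopping time for the chain, and the increment above spans either $\lfloor r_k\theta_k\rfloor$ or $\lfloor r_k\theta_k\rfloor+1$ steps. For any $L$, the probability that it exceeds $\eps$ in absolute value is therefore at most
\[
\P(S_{x_k}>L)+2\sup\bigl\{\P\bigl(|a(X_y(j))-a(y)|>\eps r_k\bigr):\ a(y)\le Lr_k,\ j\le r_k\theta_k+1\bigr\}.
\]
The supremum tends to $0$ by \eqref{eq:kernel} with $t=0$. We conclude by letting $L\to\infty$.
\end{proof}

\subsection{Identification of the limit}\label{sec:ident}

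By \eqref{eq:kernel}, the Markov property and induction on the number of times, the finite-dimensional distributions of $V_x$ converge. Their limits are obtained by composing the kernels $Q_t$, starting from $1$. With Lemma~\ref{lem:aldous}, this gives $V_x\Rightarrow V$ in $\cD$, where $V$ is a Markov process with these kernels.

In particular $Q_{t+s}(v,\cdot)=Q_tQ_s(v,\cdot)$ for $v=1$. This extends to every $v>0$ by scaling, and is trivial for $v=0$. If $g$ is continuous on $[0,\infty)$ and vanishes at infinity, then $Q_tg(v)$ is jointly continuous. It tends to $0$ as $v\to\infty$, because $W_{t/v}\Rightarrow1$. Thus $(Q_t)$ is a Feller semigroup. It has the scaling property by construction, and $0$ is absorbing.

The absorption time $\zeta$ of $V$ satisfies $\P(\zeta\le t)=\P(W_t=0)=\P(\sigma\le t)$. So $\zeta$ has the law of $\sigma$, and in particular it is finite. By Lamperti's theorem, $V$ is of the form \eqref{eq:lamperti} for some $\xi\in\cL$, and $\zeta=\int_0^\infty e^{\xi_s}\dd s$.

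Let $(V,\sigma')$ be a subsequential limit of $(V_x,\sigma_x)$. Since $V_x$ vanishes after time $\sigma_x$, the process $V$ vanishes after time $\sigma'$. Hence $\zeta\le\sigma'$. These two variables have the same law, so they are a.s.\ equal. This proves (iv).

Finally, let $\xi'\in\cL$ have an exponential functional distributed as $\sigma$, and let $V'$ be the associated process. By the Markov and scaling properties, $V'(t)$ solves \eqref{eq:residual}. So $V'$ has the semigroup $(Q_t)$, and $\xi'$ has the law of $\xi$. This proves the last assertion of Theorem~\ref{th:main}.

\subsection{Absorption times}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Clearly (iv) implies (iii). It remains to deduce (i) from either (ii) or (iii).

In both cases (U) holds. Condition (F) also holds, by the portmanteau theorem: in case (ii) use the open subset $[0,\eps)$ of $\R_+$, and in case (iii) the open subset $\{f:\inf_{t<K+1}f(t)<\eps\}$ of $\cD$. By Proposition~\ref{prop:tight}, the family $(\sigma_x,x\in E)$ is tight.

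In both cases, $V_x(t)\Rightarrow W_t$ for all $t$ in a dense subset $\mathcal T$ of $(0,\infty)$. Let $F(t)=\P(W_t=0)$. For $t\in\mathcal T$,
\[
\limsup_{x\to\infty}\P(\sigma_x\le t)=\limsup_{x\to\infty}\P(V_x(t)=0)\le F(t).
\]
For $s>t$ and $\eps>0$, the Markov property gives
\[
\P(\sigma_x\le s)\ge\P(V_x(t)<\eps)\,\inf_{y\in E}\P\bigl(\sigma_y\le(s-t)/\eps\bigr).
\]
Letting $x\to\infty$ and then $\eps\to0$, we get $\liminf_x\P(\sigma_x\le s)\ge F(t)$. So every subsequential limit $\sigma$ of $\sigma_x$ satisfies
\[
\P(\sigma<t)\le F(t)\le\P(\sigma\le t),\qquad t\in\mathcal T.
\]
This determines its law. Finally, $F(t)<1$ for some $t\in\mathcal T$. In case (ii) this is assumed, and in case (iii) it holds because $W_0=1$ and $W$ is right-continuous. So $\sigma$ is not a.s.\ zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
Recall that $a$ vanishes on $\cA$. By the uniform convergence theorem for regularly varying functions and its monotone version \cite[Theorems 1.5.2 and 1.5.3]{BGT}, for every $L>0$,
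\begin{equation}\label{eq:RV}
\max_{0\le k\le Ln}\Bigl|\frac{a(k)}{a_n}-\Bigl(\frac kn\Bigr)^\gamma\Bigr|\to0,\qquad
\inf_{k>Ln}\frac{a_k}{a_n}\to L^\gamma .
\end{equation}
Hence $\sup_{t\le K}|V_n(t)-Y_n(t)^\gamma|\to0$ in probability as soon as one of the sequences $\sup_{t\le K}V_n(t)$ and $\sup_{t\le K}Y_n(t)$ is tight. So $Y_n\Rightarrow Y$ if and only if $V_n\Rightarrow Y^\gamma$, and the same holds jointly with $A_n/a_n$. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let
\[
I_x(\lambda)=\E[(\sigma_x^p-\lambda^p)_+]=\int_\lambda^\infty pu^{p-1}\P(\sigma_x>u)\,\dd u,\qquad I(\lambda)=\limsup_{x\to\infty}I_x(\lambda).
\]
Define $J_x$ and $J$ in the same way from $S_x$. Since $\sigma_x\Rightarrow\sigma$, we must show that $I(\lambda)\to0$ as $\lambda\to\infty$ if and only if $J(\lambda)\to0$. The ``only if'' part follows from \eqref{eq:max}.

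For the converse we use a good-$\lambda$ inequality, in the manner of \cite{Burk}. Given $\alpha>0$, choose $\delta>0$ with $\sup_y\P(\sigma_y>1/\delta)\le\alpha$. The Markov property at time $\lfloor ua(x)\rfloor$ gives
\[
\P(\sigma_x>2u)\le\P(S_x>\delta u)+\alpha\,\P(\sigma_x>u),\qquad u>0.
\]
First take $\alpha<2^{-p}$, integrate against $pu^{p-1}\dd u$ over $[0,\Lambda]$, and let $\Lambda\to\infty$. This gives $(2^{-p}-\alpha)I_x(0)\le\delta^{-p}J_x(0)$, so that $I(0)<\infty$. For arbitrary $\alpha$, integration over $[\lambda,\infty)$ gives
\[
2^{-p}I(2\lambda)\le\delta^{-p}J(\delta\lambda)+\alpha I(0).
\]
Let $\lambda\to\infty$, and then $\alpha\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

Each step of the chain will consist in running the self-similar process for one unit of time and rounding the result down. Write $\langle v\rangle=\sqrt{\lfloor v^2\rfloor}$, so that $\langle v\rangle\ge v(1-v^{-2})$ for $v\ge1$. Let $Z_0=x=\sqrt n$ and $s_0=0$. As long as $Z_k>0$, set
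\[
s_{k+1}=\inf\Bigl\{s>s_k:Z_k\int_{s_k}^se^{\xi_u-\xi_{s_k}}\dd u>1\Bigr\},\qquad
Z_{k+1}=\bigl\langle Z_k\,e^{\xi_{s_{k+1}}-\xi_{s_k}}\bigr\rangle .
\]
By the strong Markov property of $\xi$, the sequence $(Z_k^2)$, absorbed at $0$, is a Markov chain on $\Z_+$ whose transitions do not depend on $n$. Let $A_n$ be its absorption time. By Theorem~\ref{th:main}, it suffices to show that $A_n<\infty$ and $A_n/x\to\sigma$ a.s.

For $k<A_n$ we can write $Z_k=xc_ke^{\xi_{s_k}}$, with $1=c_0\ge c_1\ge\cdots$. We have
\begin{equation}\label{eq:pieces}
xc_k\int_{s_k}^{s_{k+1}}e^{\xi_u}\,\dd u\le1,\qquad\text{with equality if }k+1<A_n .
\end{equation}
Summing over $k$ gives $A_n\le x\sigma+1$.

Now fix a finite $s$ smaller than the lifetime of $\xi$, and let $w=\inf_{u\le s}e^{\xi_u}>0$. Let $x$ be so large that $xw/2>1$ and $\delta_x:=4(x\sigma+1)(xw)^{-2}\le1/2$. Suppose that $k<A_n$, $s_{k+1}\le s$ and $c_k\ge1/2$. Then the number rounded to produce $Z_{k+1}$ is at least $xw/2$. So $k+1<A_n$ and $c_{k+1}\ge c_k-4(xw)^{-2}$. By induction, $k<A_n$ and $c_k\ge1-\delta_x$ for as long as $s_k\le s$. Summing \eqref{eq:pieces} over these $k$ gives
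\[
A_n\ge(1-\delta_x)\,x\int_0^se^{\xi_u}\,\dd u .
\]
Let $x\to\infty$, and then let $s$ increase to the lifetime of $\xi$. \qed

\section{Domains of attraction}\label{sec:criterion}

In this section $\xi\in\cL$ is fixed, and $V$ and $\sigma$ are given by \eqref{eq:lamperti}. For $\varphi\in\cC$, the function $\cG\varphi$ is bounded and uniformly continuous on $\R$.

\subsection{Sufficiency in Theorem~\ref{th:criterion}}

Assume (H$^*$) and (U). For $q>0$, let
\[
\varphi_q(y)=\E[\exp(-qe^y\sigma)].
\]
This smooth function decreases from $\varphi_q(-\infty)=1$ to $\varphi_q(\infty)=0$, and its first two derivatives vanish at $\pm\infty$. By the Markov property of $\xi$, the process $\exp(-q\int_0^se^{y+\xi_u}\dd u)\,\varphi_q(y+\xi_s)$ is a martingale. It\^o's formula then gives
\[
\cG\varphi_q(y)=qe^y\varphi_q(y).
\]
The function $\varphi_q$ is a limit of elements of $\cC$ for the norm $\|\varphi\|_\infty+\|\varphi'\|_\infty+\|\varphi''\|_\infty$, and this norm controls $\|\cG\varphi\|_\infty$. By a diagonal argument, (H$^*$) therefore also provides functions $f_r$ for $\varphi=\varphi_q$. For fixed $R$, they satisfy
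\begin{equation}\label{eq:approx}
\Bigl|Pf_r-f_r-\frac qrf_r\Bigr|\le\frac{\eps_r}r\quad\text{on }\{|\ell_r|\le R\},\qquad\text{where }\eps_r\to0 .
\end{equation}

Take $r=a(x)$, and let $\kappa$ be the exit time of $X_x$ from $\{|\ell_r|\le R\}$. This set is finite and does not contain $\partial$, so $\kappa<\infty$ a.s.\ and $\kappa\le A_x$. Dynkin's formula and \eqref{eq:approx} give
\[
\Bigl|\E\bigl[(1+q/r)^{-\kappa}f_r(X_x(\kappa))\bigr]-f_r(x)\Bigr|\le\sum_{k\ge1}(1+q/r)^{-k}\,\frac{\eps_r}r=\frac{\eps_r}q .
\]
As $x\to\infty$, we have $f_r(x)\to\varphi_q(0)=\E[e^{-q\sigma}]$, and $(1+q/r)^{-k}-e^{-qk/r}\to0$ uniformly in $k$. Let $\Gamma_{x,R}=\{\ell_r(X_x(\kappa))<-R\}$ be the event that the exit is downwards. We obtain
\begin{equation}\label{eq:exit}
\limsup_{x\to\infty}\Bigl|\E\bigl[e^{-q\kappa/r};\Gamma_{x,R}\bigr]-\E[e^{-q\sigma}]\Bigr|\le\max\{1-\varphi_q(-R),\varphi_q(R)\}.
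\end{equation}
The right-hand side tends to $0$ as $R\to\infty$.

We draw two consequences. First,
\[
\P(\kappa\le Kr,\ \Gamma_{x,R})\ge\E[e^{-\kappa/r};\Gamma_{x,R}]-e^{-K}.
\]
So (F) holds, with $c=\E[e^{-\sigma}]/3$ and $e^{-K}=c$. By Proposition~\ref{prop:tight}, the family $(\sigma_y,y\in E)$ is tight. Second, letting $R\to\infty$ and then $q\to0$ in \eqref{eq:exit}, we get
\[
\lim_{R\to\infty}\liminf_{x\to\infty}\P(\Gamma_{x,R})=1 .
\]
The strong Markov property at time $\kappa$ now gives
\[
\Bigl|\E[e^{-q\sigma_x}]-\E\bigl[e^{-q\kappa/r};\Gamma_{x,R}\bigr]\Bigr|\le1-\P(\Gamma_{x,R})+\sup_{y\in E}\E\bigl[1-\exp(-qe^{-R}\sigma_y)\bigr].
\]
The right-hand side vanishes when $x\to\infty$ and then $R\to\infty$. With \eqref{eq:exit}, this shows that $\E[e^{-q\sigma_x}]\to\E[e^{-q\sigma}]$ for all $q>0$. Thus $\sigma_x\Rightarrow\sigma$, and the chain is attracted to $\xi$ by Theorem~\ref{th:main}. \qed

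\subsection{Necessity in Theorem~\ref{th:criterion}}

\begin{lemma}\label{lem:gen}
For $\varphi\in\cC$, we have $t^{-1}\E[\varphi(y+\log V(t))-\varphi(y)]\to\cG\varphi(y)$ as $t\downarrow0$, locally uniformly in $y\in\R$.
\end{lemma}

\begin{proof}
For $R\ge1$, let $\rho_R=\inf\{s:\xi_s\le-R\}$. Then $\tau(t)\wedge\rho_R\le e^Rt$, and $(\tau(t)\wedge\rho_R)/t\to1$ a.s.\ as $t\downarrow0$. By Dynkin's formula and dominated convergence,
\[
\frac1t\,\E\bigl[\varphi(y+\xi_{\tau(t)\wedge\rho_R})-\varphi(y)\bigr]
=\frac1t\,\E\int_0^{\tau(t)\wedge\rho_R}\cG\varphi(y+\xi_s)\,\dd s\longrightarrow\cG\varphi(y),
\]
uniformly in $y$.

Let $y$ vary in a compact set, and take $R$ so large that $\varphi$ is constant on $[-\infty,y-R/2]$ for all such $y$. Then $\varphi(y+\xi_{\tau(t)})$ can differ from $\varphi(y+\xi_{\tau(t)\wedge\rho_R})$ only if $\rho_R<\tau(t)$ and $\xi$ exceeds $-R/2$ after time $\rho_R$. The first condition implies $\rho_1\le et$. By the strong Markov property, this event has probability at most
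\[
\P(\rho_1\le et)\,\P\Bigl(\sup_{s\ge0}\xi_s>R/2\Bigr).
\]
The first factor is $O(t)$, by Dynkin's formula for a non-negative element of $\cC$ that vanishes at $0$ and equals $1$ on $[-\infty,-1]$. The second factor tends to $0$ as $R\to\infty$.
\end{proof}

Assume now that the chain is attracted to $\xi$. Then (U) follows from \eqref{eq:max}. Let $\varphi\in\cC$, $g=\varphi\circ\log$ and $g_r=\varphi\circ\ell_r$. For $\theta>0$, let $j=\lceil\theta r\rceil$ and
\[
f_{r,\theta}=\frac1j\sum_{i=0}^{j-1}P^ig_r .
\]
We first claim that
\begin{equation}\label{eq:nec1}
\lim_{\theta\to0}\limsup_{r\to\infty}\sup_x|f_{r,\theta}(x)-g_r(x)|=0 .
\end{equation}
It suffices to check that $P^{i_k}g_{r_k}(x_k)-g_{r_k}(x_k)\to0$ whenever $r_k\to\infty$, $i_k/r_k\to0$ and $a(x_k)/r_k\to v\in[0,\infty]$. For $v<\infty$, this is \eqref{eq:kernel} with $t=0$. For $v=\infty$, Lemma~\ref{lem:marg} gives $a(X_{x_k}(i_k))/a(x_k)\Rightarrow1$, and both terms tend to $\varphi(\infty)$.

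Next,
\[
a(x)(Pf_{r,\theta}-f_{r,\theta})(x)=\frac{a(x)}j\,(P^jg_r-g_r)(x).
\]
Put $v=a(x)/r$. By \eqref{eq:kernel}, as $r\to\infty$ and uniformly over $|\ell_r(x)|\le R$, the right-hand side equals
\[
\frac v\theta\bigl(Q_\theta g(v)-g(v)\bigr)+o(1).
\]
The main term is the quantity in Lemma~\ref{lem:gen}, with $t=\theta/v$ and $y=\ell_r(x)$. Hence, for every $R$,
\begin{equation}\label{eq:nec2}
\lim_{\theta\to0}\limsup_{r\to\infty}\sup_{x:\,|\ell_r(x)|\le R}\bigl|a(x)(Pf_{r,\theta}-f_{r,\theta})(x)-\cG\varphi(\ell_r(x))\bigr|=0 .
\end{equation}
By \eqref{eq:nec1} and \eqref{eq:nec2}, hypothesis (H$^*$) holds with $f_r=f_{r,\theta(r)}$, where $\theta(r)\to0$ slowly enough. \qed

\subsection{Proof of Corollary~\ref{cor:BK}}\label{sec:proofBK}

By \eqref{eq:RV}, the tightness condition of the corollary is equivalent to (U). So we only need to check (H$^*$) for $\xi=\gamma\eta$. Let $\varphi\in\cC$. The function
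\[
z\mapsto\varphi(y+\gamma z)-\varphi(y)-\Bigl(\gamma z\varphi'(y)+\tfrac12\gamma^2z^2\varphi''(y)\Bigr)\ind_{\{|z|\le1\}}
\]
is bounded, continuous on $[-\infty,\infty]\setminus\{-1,1\}$, and $O(|z|^3)$ at $0$. These properties hold locally uniformly in $y$. So (A1) and (A2) give
\begin{equation}\label{eq:onestep}
a_k\int\bigl(\varphi(y+\gamma z)-\varphi(y)\bigr)\,\Pi_k^*(\dd z)\longrightarrow\cG\varphi(y)\qquad\text{as }k\to\infty,
\end{equation}
locally uniformly in $y$.

Choose $n=n(r)$ with $a_n\sim r$, and let $f_r(k)=\varphi(\gamma\log(k/n))$. For large $r$, this function equals $\varphi(-\infty)$ on $\cA$. The first requirement of (H$^*$) follows from \eqref{eq:RV}. Also by \eqref{eq:RV}, $\gamma\log(k/n)-\ell_r(k)\to0$ uniformly over $|\ell_r(k)|\le R$. The second requirement therefore follows from \eqref{eq:onestep}. \qed

\section{Non-increasing chains}\label{sec:monotone}

We prove Theorem~\ref{th:monotone} in five steps. Write $Gh(n)=\sum_{k\notin\cA}G(n,k)h(k)$. For fixed $k\notin\cA$, we have $G(n,k)\le G(k,k)<\infty$ for all $n$. Hence, for $h\ge0$,
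\begin{equation}\label{eq:compare}
h'(k)\sim h(k)\ \text{ and }\ Gh(n)\to\infty\quad\Longrightarrow\quad Gh'(n)\sim Gh(n).
\end{equation}
We also introduce the measures
\[
\nu_n=\sum_{k\notin\cA}\frac{G(n,k)}{a_k}\,\delta_{k/n}
\]
on $(0,1]$. Assertion (ii) says that $\int z^\lambda\nu_n(\dd z)\to1/\psi(\lambda)$ for all $\lambda>0$.

\medskip
\noindent\textit{Step 1: \textup{(ii)} and \textup{(iii)} are equivalent.} Let $h(k)=\psi(\lambda)k^\lambda/a_k$. If (ii) holds, take $f_\lambda=Gh$, which satisfies $f_\lambda-Pf_\lambda=h$ outside $\cA$. Conversely, if (iii) holds, then $f_\lambda-Pf_\lambda\sim h$ and
\[
f_\lambda(n)=G(f_\lambda-Pf_\lambda)(n)+\E[f_\lambda(X_n(A_n))].
\]
The last term is bounded. So $Gh(n)\to\infty$, and \eqref{eq:compare} gives $Gh(n)\sim n^\lambda$.

\medskip
\noindent\textit{Step 2: \textup{(i)} implies \eqref{eq:expmom}.} The case $\theta\le0$ is clear. We have $\E[\sigma^p]=p!/\prod_{i=1}^p\psi(\gamma i)$ for integers $p\ge0$ (\cite{CPY}; see also \cite[Theorem 2]{HM}). Since $\psi$ is non-decreasing, $\E[e^{\theta\sigma}]$ is finite if and only if $\theta<\psi(\infty)$. For $\theta\ge\psi(\infty)$, \eqref{eq:expmom} follows from Fatou's lemma.

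Let $0<\theta<\theta'<\psi(\infty)$, and choose $t>0$ with $\P(\sigma\ge t)<e^{-\theta't}$. By \eqref{eq:RV}, $\max_{k\le n}a(k)\sim a_n$. So \eqref{eq:Aconv} gives
\[
\limsup_{n\to\infty}\max_{k\le n}\P(A_k>ta_n)\le\P(\sigma\ge t).
\]
The chain $X_n$ stays in $[0,n]$. By the Markov property, for all large $n$ and all $j\ge1$,
\[
\P\bigl(A_n>j\lceil ta_n\rceil\bigr)\le e^{-\theta'tj}.
\]
So the variables $e^{\theta A_n/a_n}$, $n$ large, are uniformly integrable, and \eqref{eq:expmom} follows.

\medskip
\noindent\textit{Step 3: \textup{(i)} implies \textup{(ii)}.} Let $h$ be continuous on $[0,1]$ and vanish near $0$, and let $Y=V^{1/\gamma}$. For large $n$,
\[
\int h\,\dd\nu_n=\E\int_0^{A_n/a_n}h(Y_n(t))\,\frac{a_n}{a_{nY_n(t)}}\,\dd t .
\]
By \eqref{eq:RV}, the integrand is bounded and equals $h(Y_n(t))Y_n(t)^{-\gamma}+o(1)$ uniformly. By Step 2, the variables $A_n/a_n$ are uniformly integrable. Corollary~\ref{cor:int} and the change of variables $s=\tau(t)$ give
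\[
\int h\,\dd\nu_n\to\E\int_0^\sigma h(Y(t))Y(t)^{-\gamma}\,\dd t=\E\int_0^\infty h(e^{-\eta_s})\,\dd s .
\]
Moreover $\E[A_k]=O(a_k)$. For $0<v\le1$, the strong Markov property at the entrance time of $(nv/2,nv]$ gives
\[
\nu_n\bigl((v/2,v]\bigr)\le\frac{\max_{nv/2<k\le nv}\E[A_k]}{\min_{nv/2<k\le nv}a_k},
\]
whenever this interval contains an integer. By regular variation, the right-hand side is bounded uniformly in $n$ and $v$. Hence $\int_{(0,\eps]}z^\lambda\nu_n(\dd z)=O(\eps^\lambda)$ uniformly in $n$. We conclude that
\[
\int z^\lambda\,\nu_n(\dd z)\to\int_0^\infty\E[e^{-\lambda\eta_s}]\,\dd s=\frac1{\psi(\lambda)} .
\]

\medskip
\noindent\textit{Step 4: \textup{(ii)} implies \textup{(i)}.} Since the $\nu_n$ are carried by $(0,1]$, the function $\psi$ is non-decreasing. Let $p\ge1$ be an integer. Applying \eqref{eq:RV} to the regularly varying sequence $a_k^pk^{-\gamma p/2}$, we find $\eps_n\to0$ such that
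\[
\bigl|(a_k/a_n)^p-(k/n)^{\gamma p}\bigr|\le\eps_n(k/n)^{\gamma p/2},\qquad k\le n,\ k\notin\cA .
\]
With (ii), this gives
\begin{equation}\label{eq:Gp}
\sum_{k\notin\cA}G(n,k)a_k^{p-1}\sim\frac{a_n^p}{\psi(\gamma p)} .
\end{equation}
Let $m_p(n)=\E[A_n(A_n+1)\cdots(A_n+p-1)]$, with $m_0=1$. The identity
\[
A(A+1)\cdots(A+p-1)=p\sum_{i=1}^Ai(i+1)\cdots(i+p-2)
\]
and the Markov property give $m_p=p\,Gm_{p-1}$. By \eqref{eq:compare}, \eqref{eq:Gp} and induction on $p$,
\[
\frac{m_p(n)}{a_n^p}\to\frac{p!}{\prod_{i=1}^p\psi(\gamma i)} .
\]
The moments of $A_n/a_n$ have the same limits. These limits are positive and at most $p!/\psi(\gamma)^p$, so they determine a law. Hence $A_n/a_n$ converges in distribution to a variable that is not a.s.\ zero.

By Corollary~\ref{cor:int}, the chain is attracted to some $\xi\in\cL$. The limit of $Y_n$ is non-increasing, so $\xi=-\gamma\eta$ for a possibly killed subordinator $\eta$. By Step 3, the Laplace exponent of $\eta$ is $\psi$.

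\medskip
\noindent\textit{Step 5: non-constant limits.} If (i) holds, then $Y_n$ has a non-constant limit by Corollary~\ref{cor:int}. Conversely, suppose that $Y_n\Rightarrow Y$, where $Y$ is not a.s.\ constant. Then there are $t,c>0$ and $v\in(0,1)$ such that $\P(Y_k(t)<v)\ge c$ for all large $k$. By the Markov property and regular variation, the chain spends an expected time $O(a_{\lceil u\rceil})$ in the interval $(vu,u]$, uniformly over large $u$ and over the starting state. The expected time spent before absorption in any fixed finite set is bounded. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $a_k/a_n=O((k/n)^{\gamma/2})$ for $1\le k\le n$. Summing over $u=nv^j$, we get $\E[A_n]=O(a_n)$.

It follows that $Y$ reaches $0$ in finite time. By Corollary~\ref{cor:int} the chain is attracted to some $\xi\in\cL$, and $-\xi$ is a subordinator as in Step 4. This completes the proof of Theorem~\ref{th:monotone}. \qed

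\end{document}
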